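# A short proof of the Mengesha–Phan weighted gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengesha and Phan proved weighted $W^{1,p}$ estimates for elliptic equations that degenerate like an $A_2$ weight of one variable. We give a short, self-contained proof under their hypotheses. The solution is compared once with a frozen equation, on a cylinder whose outer shell carries little energy. No Gehring lemma, Sobolev embedding, maximal theorem or compactness argument is needed.

## 1. Statement and background

Write $X=(x,y)\in\mathbb R^n\times\mathbb R$ and $Q_r=B_r\times(0,r)$. For $Z=(z,\zeta)$ put
$$D_r(Z)=B_r(z)\times(\zeta-r,\zeta+r),\qquad kD_r(Z)=D_{kr}(Z).$$
Let $\mu$ be an $A_2$ weight on $\mathbb R$. With $\mu(I)=\int_I\mu$, this means that
$$\mu(I)\int_I\mu^{-1}\le M|I|^2\quad\text{for every bounded interval } I. \tag{1}$$
We use the measure $dm=\mu(y)\mathbf 1_{\{y>0\}}\,dX$, so only the part of a cylinder above $y=0$ matters. The spaces $L^p$ and $W^{1,2}$, and "a.e." in a cylinder, refer to $m$. We write $(g)_E$ for the $m$-average of $g$ over $E$, and $\langle g\rangle_B(y)=|B|^{-1}\int_Bg(x,y)\,dx$.

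The coefficient matrix is $\mathbb A=\mu a$, where $a$ is measurable and
$$a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |a\xi|\le\Lambda|\xi|. \tag{2}$$
A weak solution of $\operatorname{div}(\mathbb A\nabla u)=\operatorname{div}F$ with conormal datum $f$ is a function $u\in W^{1,2}(Q_2)$ such that
$$\int_{Q_2}\mathbb A\nabla u\cdot\nabla\phi\,dX=\int_{Q_2}F\cdot\nabla\phi\,dX+\int_{B_2}f(x)\phi(x,0)\,dx \tag{3}$$
for all $\phi\in C_c^\infty(D_2(0))$. The oscillation hypothesis is
$$\big(|a-\langle a\rangle_{B_r(z)}|^2\big)_{D_r(Z)}\le\delta^2\qquad(Z\in Q_1,\ 0<r<1). \tag{4}$$
This is [MP, (1.6)], up to a factor of at most $4M$ in the normalization, by (6) below.

Mengesha and Phan also assume that $\mathbb A$ lies in a class $\mathcal A$, defined by an interior and a boundary Lipschitz estimate for the frozen equations [MP, Definition 4.5]. We need only the interior one.

**(L)** If $Z\in Q_1$, $D_{2r}(Z)\subset Q_2$, and $v\in W^{1,2}(D_{3r/2}(Z))$ solves $\operatorname{div}(\mu\langle a\rangle_{B_{3r/2}(z)}\nabla v)=0$, then $|\nabla v|^2\le L\,(|\nabla v|^2)_{D_{3r/2}(Z)}$ a.e. in $D_{5r/4}(Z)$.

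It can be replaced by a condition on the weight alone, which holds for example for $\mu=|y|^\alpha$.

**(W)** If $0<2r<\zeta<1$ and $I=(\zeta-r,\zeta+r)$, then $\mu(I)\le Lr\,\mu(y)$ for a.e. $y\in I$.

**Theorem 1.** *Let $2\le p<\infty$. There are $\delta,C>0$, depending only on $n,\Lambda,M,L,p$, with the following property. Assume (1), (2), (4), and either (L) or (W). If $F/\mu,\ f/\mu\in L^p(Q_2)$, then every weak solution of (3) satisfies*
$$\|\nabla u\|_{L^p(Q_1)}\le C\Big(m(Q_1)^{\frac1p-\frac12}\|\nabla u\|_{L^2(Q_2)}+\|F/\mu\|_{L^p(Q_2)}+\|f/\mu\|_{L^p(Q_2)}\Big). \tag{5}$$

In [MP] the constant $L$ depends only on $n,\Lambda,M$, so Theorem 1 contains [MP, Theorem 1.1]. Its proof occupies Sections 2–5. Section 6 proves the half-cylinder version, [MP, Theorem 1.2].

### Previous proofs

The proof in [MP] follows Caffarelli and Peral [CP]. It uses weighted trace and Sobolev–Poincaré inequalities, a weighted Gehring lemma, two successive comparisons, and the maximal function. Interior and boundary cylinders are treated separately.

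The best later result that I know for general weights is due to Dong and Phan [DP1], and it also covers parabolic equations. They assume a local $A_1$ condition of the form (W) on $(0,2)$, and small oscillation at centres in a larger cylinder. They prove the frozen Lipschitz estimates by anisotropic weighted Sobolev inequalities and iteration. They then combine weighted reverse Hölder inequalities with the level-set method of [AM]. The sufficiency of a condition like (W), and the removal of symmetry, are therefore theirs.

For power weights, [DP2] uses Moser iteration, Schauder-type estimates and mean oscillation estimates instead. Another route to comparison estimates is compactness, as in [BW] and, for a different weighted equation, [FP].

### What is new

The contribution is the proof.

1. **A direct comparison estimate** (Lemma 3). Freezing $a$ to $b$ produces the error $\int|a-b|^2|\nabla u|^2\,dm$. Making it small is the reason for the higher integrability theory in [MP] and [DP1]. We observe that, at each point, the error can be charged either to $\nabla u$ or to the gradient of the frozen solution $v$. We charge it to $\nabla u$ on a thin shell where $u$ has little energy, and to $\nabla v$ inside the shell, where $\nabla v$ is bounded.
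2. **A direct Lipschitz estimate** (Lemmas 1 and 2). One explicit solution shows that (L) implies (W). The interior and boundary Lipschitz estimates then follow together from Caccioppoli's inequality and the fundamental theorem of calculus.

Choosing a shell by pigeonholing is De Giorgi's slicing device [DG]. Estimating tangential derivatives and the normal flux is classical for layered media [CKV], and is also done in [MP, DP1, DP2]. Lemma 4 is a version of the real-variable argument of [CP, S, AM], and we prove it in full.

The only outside tools are the Lax–Milgram lemma, difference quotients, Vitali's covering lemma and Lebesgue's differentiation theorem. Section 6 also uses the one-dimensional Hardy inequality.

## 2. Preliminaries

Constants $c$ depend only on $n,\Lambda,M,L$ unless stated otherwise.

**Doubling.** For intervals $I'\subset I$, Cauchy–Schwarz gives $|I'|^2\le\mu(I')\int_I\mu^{-1}$. Hence, for $k\ge1$ and $\zeta\ge0$,
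$$\mu(I)\le M\big(|I|/|I'|\big)^2\mu(I'),\qquad m(D_{kr}(Z))\le Mk^{n+2}m(D_r(Z)). \tag{6}$$

**Removing $f$.** Since $\phi(x,0)=-\int_0^2\partial_y\phi\,dy$, equation (3) reads
$$\int a\nabla u\cdot\nabla\phi\,dm=\int G\cdot\nabla\phi\,dm,\qquad G=(F-fe_{n+1})/\mu. \tag{7}$$

**Test functions.** Let $D$ be the product of a ball or half-ball with a bounded interval. Let $V(D)$ be the closure of $C_c^\infty(D)$ in $W^{1,2}(D)$. Integration in $x_1$ gives $\|\phi\|_{L^2}\le\operatorname{diam}(D)\|\nabla\phi\|_{L^2}$ on $V(D)$, so the Lax–Milgram lemma applies there.

If $v\in W^{1,2}(D)$ and $\eta\in C_c^\infty(D)$, then $\eta v\in V(D)$. This is the usual density of smooth functions. (Approximate $\partial_y(\eta v)$ by smooth functions and integrate downward in $y$, which is a bounded operation on $L^2$ by (1). Then mollify in $x$ and cut off.)

For a matrix $b=b(y)$ satisfying (2), call $v\in W^{1,2}(D)$ a *$b$-solution in $D$* if
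$$\int b\nabla v\cdot\nabla\phi\,dm=0\qquad\text{for all }\phi\in V(D).$$
When $D$ crosses $y=0$, this includes the zero conormal condition. Testing with $\eta^2v$ gives Caccioppoli's inequality
$$\int\eta^2|\nabla v|^2\,dm\le4\Lambda^4\int|\nabla\eta|^2v^2\,dm. \tag{8}$$

**Lemma 1.** *Condition (L) implies (W), with a new constant. Under (W), if $0<\zeta<1$, $0<t\le1/3$ and $I=(\zeta-t,\zeta+t)\cap(0,\infty)$, then*
$$\mu(I)\,\mu(I\cap(0,y))\le c\,t^2\mu(y)^2\qquad\text{for a.e. }y\in I. \tag{9}$$

*Proof.* Let $0<2r<\zeta<1$, $Z=(0,\zeta)$ and $b=\langle a\rangle_{B_{3r/2}}$. Put
$$v(y)=\int_\zeta^y\frac{ds}{\mu(s)\,b_{n+1,n+1}(s)}.$$
The field $\mu b\nabla v$ is independent of $x$ and its last component is $1$, so it is divergence free. Also $\Lambda^{-1}\le\mu|\nabla v|\le\Lambda$, so $v\in W^{1,2}(D_{3r/2}(Z))$. With $I'=(\zeta-3r/2,\zeta+3r/2)$, conditions (L) and (1) give
$$\mu(y)^{-2}\le\frac{c}{\mu(I')}\int_{I'}\mu^{-1}\le\frac{c\,r^2}{\mu(I')^2}\qquad\text{for a.e. } y\in(\zeta-r,\zeta+r).$$
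This proves (W).

If $2t<\zeta$, then (9) is immediate from (W). Otherwise $I\subset(0,3t)\subset(0,1)$. Apply (W) to the intervals $(2s/3,4s/3)$ with $s\in(0,1)$ rational. Together with (6), this gives $\mu((0,y))\le cy\mu(y)$ for a.e. $y\in(0,1)$. By (6) again, the left side of (9) is at most
$$M(3t/y)^2\mu((0,y))^2\le c\,t^2\mu(y)^2.\qquad\square$$

## 3. The frozen equation

**Lemma 2.** *Assume (W). Let $0<\zeta<1$, $0<t\le1/3$ and $0<\theta<1$, and let $B\subset\mathbb R^n$ be a ball of radius $\theta t$. If $v$ is a $b$-solution in $D=B\times(\zeta-t,\zeta+t)$, then*
$$|\nabla v|^2\le c_\theta\,(|\nabla v|^2)_D\qquad\text{a.e. in } D'=\tfrac12B\times\{|y-\zeta|<(1-\theta)t\}.$$

*Proof.* Constants here may depend on $\theta$. Normalize $(|\nabla v|^2)_D=1$ and let $I$ be as in Lemma 1. Take $\eta\in C_c^\infty(D)$ equal to $1$ on $D'$, obtained from a fixed function by translation and dilation by $t$.

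Both $b$ and $m$ are invariant under translations in $x$. Hence difference quotients of $v$ in $x$ are $b$-solutions in smaller cylinders. Applying (8) repeatedly shows that the same is true of all derivatives $\partial_x^\beta v$, and that
$$E:=\mathbf 1_{\operatorname{supp}\eta\,\cap\{y>0\}}\sum_{|\beta|\le n+1}t^{|\beta|}|\partial_x^\beta\nabla v|\qquad\text{satisfies}\qquad\int E^2\,dm\le c\,t^n\mu(I).$$

Let $\partial=\partial_{x_1}\cdots\partial_{x_n}\partial_y$. A function $\psi$ of bounded support is recovered from $\partial\psi$ by integrating once in each variable. The integration in $y$ may start from above or from below. By mollification, this holds almost everywhere whenever $\psi$ and its distributional derivative $\partial\psi$ are Lebesgue integrable.

*Horizontal derivatives.* For $i\le n$, Leibniz's rule gives $|\partial(\eta\,\partial_{x_i}v)|\le ct^{-n-1}E$ in $\{y>0\}$. Integrate from above, then use Cauchy–Schwarz and (1):
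$$|\eta\,\partial_{x_i}v|\le ct^{-n-1}\int E\,dX\le\frac ct\Big(\mu(I)\int_I\mu^{-1}\Big)^{1/2}\le c.$$

*The flux.* Let $J=\mu b\nabla v$, extended by zero to $y<0$. The definition of a $b$-solution says that $\partial_yJ_{n+1}=-\sum_{i\le n}\partial_{x_i}J_i$ as distributions in all of $D$. Since $\mu b$ does not depend on $x$, it follows that $\partial(\eta J_{n+1})$ is a function on $\mathbb R^{n+1}$, bounded in absolute value by $ct^{-n-1}\mu E$. Integrate from below, then use Cauchy–Schwarz and (9):
$$|\eta J_{n+1}|(x,y)\le ct^{-n-1}\int_{B\times(0,y)}E\,dm\le\frac ct\Big(\mu(I)\,\mu(I\cap(0,y))\Big)^{1/2}\le c\,\mu(y).$$

Thus $\nabla_xv$ and $(b\nabla v)_{n+1}$ are bounded by $c$ on $D'$. Since $b_{n+1,n+1}\ge\Lambda^{-1}$, so is $\partial_yv$. $\square$

Letting $B$ range over balls in $B_t(z)$, we see that a $b$-solution in $D_t(Z)$ satisfies
$$|\nabla v|^2\le c_\theta\,(|\nabla v|^2)_{D_t(Z)}\qquad\text{a.e. in }D_{(1-\theta)t}(Z). \tag{10}$$

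## 4. The comparison

**Lemma 3.** *Assume (W). There is $K=K(n,\Lambda,M,L)\ge1$ with the following property. For every integer $N\ge1$ there is $\delta=\delta(n,\Lambda,M,L,N)>0$ such that, under (4), every solution of (7) satisfies*
$$\int_D\big(|\nabla u|^2-K\lambda\big)_+\,dm\le\frac KN\,\lambda\,m(D)$$
*whenever $D=D_r(Z)$, $Z\in Q_1$, $r\le1/9$ and $\lambda\ge(|\nabla u|^2+N|G|^2)_{3D}$.*

It is essential that $K$ does not depend on $N$.

*Proof.* All cylinders are centred at $Z$. Cut $3D\setminus2D$ into $N$ shells of width $r/N$. One of them, $\Sigma=D_t\setminus D_{t-r/N}$ with $2r<t\le3r$, satisfies
$$\int_\Sigma|\nabla u|^2\,dm\le\frac{\lambda\,m(3D)}N.$$

Let $b=\langle a\rangle_{B_t(z)}$. By Lax–Milgram there is $w\in V(D_t)$ such that $v=u-w$ is a $b$-solution in $D_t$, and $\|\nabla w\|_{L^2(D_t)}\le\Lambda^2\|\nabla u\|_{L^2(D_t)}$. Hence $(|\nabla v|^2)_{D_t}\le c\lambda$. Using (10) with $\theta=1/2$ and with $\theta=1/(3N)$ gives
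$$|\nabla v|^2\le c\lambda\ \text{ on }D,\qquad|\nabla v|^2\le c_N\lambda\ \text{ on }D_t\setminus\Sigma. \tag{11}$$

Test both equations with $w$ and subtract:
$$\int_{D_t}(a\nabla u-b\nabla v)\cdot\nabla w\,dm=\int_{D_t}G\cdot\nabla w\,dm.$$
Now write
$$a\nabla u-b\nabla v=\begin{cases}a\nabla w+(a-b)\nabla v&\text{on }D_t\setminus\Sigma,\\ b\nabla w+(a-b)\nabla u&\text{on }\Sigma.\end{cases}$$
Both $a$ and $b$ satisfy (2). Cauchy–Schwarz, (11) and (4) therefore give
$$\begin{aligned}\int_{D_t}|\nabla w|^2\,dm&\le c\int_{D_t\setminus\Sigma}|a-b|^2|\nabla v|^2\,dm+c\int_\Sigma|\nabla u|^2\,dm+c\int_{D_t}|G|^2\,dm\\&\le c\Big(c_N\delta^2+\frac2N\Big)\lambda\,m(3D).\end{aligned} \tag{12}$$
Choose $\delta$ with $c_N\delta^2\le1/N$. On $D$ we have $|\nabla u|^2\le2c\lambda+2|\nabla w|^2$, by the first bound in (11). The lemma now follows from (12) and (6). $\square$

## 5. Level sets

**Lemma 4.** *Let $q>1$ and $K,\kappa\ge1$. There are an integer $N$ and a constant $C$, depending only on $n,M,q,K,\kappa$, with the following property. Let $P\subset Q_1$ be open. Let $h\in L^1$ and $H\in L^q$ be nonnegative and vanish outside $Q_2$, and put $\Phi=h+NH$. Suppose that*
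$$\int_D(h-K\lambda)_+\,dm\le\frac KN\,\lambda\,m(D) \tag{13}$$
*whenever $D=D_r(Z)$, $Z\in P$, $\kappa r\le1/3$ and $\lambda\ge(\Phi)_{\kappa D}$. Then*
$$\int_Ph^q\,dm\le C\,m(Q_1)^{1-q}\Big(\int h\,dm\Big)^q+C\int H^q\,dm.$$

*Proof.* Given $\lambda>0$, call a cylinder $D=D_r(Z)$ *heavy* if $Z\in P$ and $(\Phi)_D>\lambda$. Let $U_\lambda$ be the union of the heavy cylinders, and set
$$S(\lambda)=\int_{U_\lambda}(\Phi-\lambda/2)_+\,dm\le\int\Phi\,dm.$$
By Lebesgue's differentiation theorem, applied to $\Phi\mu$ and $\mu$, almost every point of $P\cap\{\Phi>\lambda\}$ is the centre of a heavy cylinder. Thus
$$S(\lambda)\ge\tfrac\lambda2\,m(P\cap\{\Phi>\lambda\}). \tag{14}$$

For $Z\in P$ we have $Q_1\subset D_2(Z)$. By (6), there is therefore $c_0=c_0(n,M,\kappa)$ such that $m(D_r(Z))\ge m(Q_1)/c_0$ for $r\ge1/(15\kappa)$. Fix
$$\lambda>\lambda_0:=\frac{c_0}{m(Q_1)}\int\Phi\,dm.$$
Then every heavy cylinder has radius less than $1/(15\kappa)$. Dilating repeatedly by $5\kappa$, we see that each heavy cylinder lies in a heavy $D$ for which $5\kappa D$ is not heavy. Vitali's lemma gives disjoint cylinders $D^1,D^2,\dots$ of this last kind with $U_\lambda\subset\bigcup_i5D^i$.

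Hypothesis (13) applies to each $5D^i$, and heaviness gives $\lambda\,m(D^i)\le2\int_{D^i}(\Phi-\lambda/2)_+\,dm$. Therefore
$$\int_{U_\lambda}(h-K\lambda)_+\,dm\le\frac KN\sum_i\lambda\,m(5D^i)\le\frac{c_1}NS(\lambda),\qquad c_1=2KM5^{n+2}.$$
Put $A=2(K+1)$. Since $U_{A\lambda}\subset U_\lambda$ and $(\Phi-A\lambda/2)_+\le(h-K\lambda)_++(NH-\lambda)_+$, we obtain
$$S(A\lambda)\le\frac{c_1}NS(\lambda)+\int(NH-\lambda)_+\,dm\qquad(\lambda>\lambda_0).$$

The integral $Y(T)=\int_0^T\lambda^{q-2}S(\lambda)\,d\lambda$ is finite, because $S$ is bounded and $q>1$. Splitting at $\lambda_0$ gives
$$\begin{aligned}Y(T)\le Y(AT)&=A^{q-1}\int_0^T\lambda^{q-2}S(A\lambda)\,d\lambda\\&\le A^{q-1}\Big(\frac{\lambda_0^{q-1}}{q-1}\int\Phi\,dm+\frac{c_1}NY(T)+\frac{N^q}{q(q-1)}\int H^q\,dm\Big).\end{aligned}$$
Take $N=\lceil2c_1A^{q-1}\rceil$, absorb $Y(T)$, and let $T\to\infty$. By (14), $\int_P\Phi^q\,dm\le2q\,Y(\infty)$. Hence
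$$\int_P\Phi^q\,dm\le C\,m(Q_1)^{1-q}\Big(\int\Phi\,dm\Big)^q+C\int H^q\,dm.$$
To finish, use $(\int H\,dm)^q\le m(Q_2)^{q-1}\int H^q\,dm$ and $m(Q_2)\le c\,m(Q_1)$. $\square$

**Proof of Theorem 1.** The case $p=2$ is trivial, so let $q=p/2>1$. By Lemma 1 we may assume (W). Take $K$ from Lemma 3, then $N$ from Lemma 4 with $\kappa=3$, and then $\delta$ from Lemma 3. Lemma 3 is exactly (13) for
$$P=Q_1,\qquad h=|\nabla u|^2\mathbf 1_{Q_2},\qquad H=|G|^2\mathbf 1_{Q_2}.$$
Lemma 4 gives (5). $\square$

## 6. The half-cylinder

A superscript $+$ now denotes intersection with $\{x_n>0\}$, and $T_1=B_1\cap\{x_n=0\}$. A function *vanishes on the flat side* if it is a $W^{1,2}$ limit of smooth functions that vanish on $x_n=0$.

Lipschitz functions vanishing on $\partial D^+\cap\{y\ge0\}$ belong to $V(D^+)$, by even reflection in $y$, cutting off and mollifying. So our test spaces give the same weak solutions as those of [MP].

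Assume (1), assume (2) on $Q_2^+$, and assume the following.

- **(a)** For $Z\in Q_1^+$ and $0<r<1$,
$$\int_{D_r^+(Z)}|a-\langle a\rangle_{B_r^+(z)}|^2\,dm\le\delta^2m(D_r(Z)).$$
- **(b)** The estimate in (L) holds for a.e. $Z\in Q_1^+$ and all $r$ with $D_{2r}(Z)\subset Q_2^+$.
- **(c)** Let $\rho\le1/3$. The following holds at a.e. $Z\in T_1\times\{0\}$ for all such $\rho$, and at a.e. $Z\in T_1\times(0,1)$ for all such $\rho<\zeta/2$. If $b=\langle a\rangle_{B^+_{3\rho/2}(z)}$ and $v$ is a $b$-solution in $D^+_{3\rho/2}(Z)$ vanishing on the flat side, then
$$|\nabla v|^2\le L\,(|\nabla v|^2)_{D^+_{3\rho/2}(Z)}\qquad\text{a.e. in }D^+_{5\rho/4}(Z).$$

Condition (a) is [MP, (1.8)], up to normalization. Conditions (b) and (c) are contained in items (ii)–(iv) of [MP, Definition 4.6]. The next theorem therefore contains [MP, Theorem 1.2].

**Theorem 2.** *Let $2\le p<\infty$, and assume the above with $\delta=\delta(n,\Lambda,M,L,p)$ small enough. Let $F/\mu,\ f/\mu\in L^p(Q_2^+)$. Suppose that $u\in W^{1,2}(Q_2^+)$ vanishes on the flat side and satisfies (3) for all $\phi\in C_c^\infty(D_2^+(0))$. Then (5) holds with $Q_1^+,Q_2^+$ in place of $Q_1,Q_2$.*

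*Proof.* The proof of Lemma 1, at centres with $z_n>2r$, gives (W) for a.e. $\zeta$. Passing to the limit gives it for every $\zeta$.

Extend $h=|\nabla u|^2$ and $H=|G|^2$ by zero outside $Q_2^+$. By Lemma 4, it suffices to verify (13) for $P=Q_1^+$ and $\kappa=50$, with $K$ independent of $N$ and $\delta$ depending on $N$. Let $D=D_r(Z)$ and $\lambda$ be as in (13). If $z_n\ge3r$, the proof of Lemma 3 applies unchanged, with $c\lambda$ in place of $\lambda$.

Otherwise choose $Z'=(z',\zeta')\in T_1\times(0,1)$ in $D_{4r}(Z)$ such that (c) holds at both $Z'$ and $(z',0)$. Put $R=5r$ and write $D_s=D_s(Z')$. Then $D\subset D_R$ and $D_{9R}\subset50D$, so
$$\int_{D_{9R}}\Phi\,dm\le c\lambda\,m(D).$$
We repeat the proof of Lemma 3, adding to $\Sigma$ a thin strip along the flat side.

*The strip has little energy.* Take a cutoff $\chi\in C_c^\infty(D_{9R})$ equal to $1$ on $D_{8R}$, with $|\nabla\chi|\le c/R$. Take a smooth cutoff $\ell(x_n)$ equal to $1$ for $x_n\le e^{-2N}R$ and to $0$ for $x_n\ge e^{-N}R$, with $|\ell'|\le2/(Nx_n)$. Then $\eta=\chi\ell$ satisfies $|\nabla\eta|\le c/(Nx_n)$ for $x_n>0$.

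The weight is constant on lines parallel to $e_n$. On these lines we use Hardy's inequality $\int_0^d s^{-2}g^2\,ds\le4\int_0^d|g'|^2\,ds$, valid when $g(0)=0$. Testing (7) with $\eta^2u$ then gives
$$\int\eta^2h\,dm\le c\int_{D_{9R}^+}\Big(\frac{u^2}{N^2x_n^2}+|G|^2\Big)dm\le\frac cN\int_{D_{9R}}\Phi\,dm.$$
By this estimate and pigeonholing, there is $t\in(7R,8R]$ such that
$$\Sigma=\big(D_t^+\setminus D_{t-R/N}\big)\cup\big(D_t^+\cap\{x_n\le e^{-2N}R\}\big)$$
satisfies $\int_\Sigma h\,dm\le c\lambda\,m(D)/N$.

*The frozen matrix.* If $\zeta'>2R$, put $Z''=Z'$ and $\rho=R$. Otherwise put $Z''=(z',0)$ and $\rho=3R$. In both cases (c) applies at $Z''$ with radius $\rho$, and
$$D\subset D_\rho(Z''),\qquad D_{3\rho/2}(Z'')\subset D_t.$$
Let $b=\langle a\rangle_{B^+_{3\rho/2}(z')}$. By continuity in the centre, (a) holds at $Z'$. The half-ball $B^+_{3\rho/2}(z')$ occupies at least a fixed fraction of $B_t^+(z')$. Jensen's inequality therefore gives
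$$\int_{D_t^+}|a-b|^2\,dm\le c\,\delta^2m(D).$$

*Comparison.* Choose $w\in V(D_t^+)$ so that $v=u-w$ is a $b$-solution in $D_t^+$. Then $v$ vanishes on the flat side, and $(|\nabla v|^2)_{D_t^+}\le c\lambda$. Condition (c) gives $|\nabla v|^2\le c\lambda$ on $D^+$. Lemma 2, with $\theta=e^{-2N}/8$ and balls $B\subset B_t^+(z')$, gives $|\nabla v|^2\le c_N\lambda$ on $D_t^+\setminus\Sigma$.

These are the two bounds (11). The computation (12), on $D_t^+$, now gives
$$\int_{D_t^+}|\nabla w|^2\,dm\le c\,(c_N\delta^2+1/N)\,\lambda\,m(D).$$
Choosing $c_N\delta^2\le1/N$ yields (13), as in Lemma 3. $\square$
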